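\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dc}[1]{\lceil #1\rceil}
\newcommand{\uc}[1]{\lfloor #1\rfloor}

\title{Decomposing end spaces into edge-end spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aurichi, Magalhães Júnior and Real proved that the class $\Omega_E$ of edge-end spaces of graphs is strictly contained in the class $\Omega$ of end spaces. We determine how far apart these classes are. Every end space is a union of at most $\aleph_1$ edge-end spaces, and each of $1,2,3,\dots,\aleph_0,\aleph_1$ is the least number needed for some compact first-countable end space. An end space is a union of $n$ edge-end spaces if, and only if, it embeds in a product of $n$ of them, and the only obstructions are the $n$-fold Alexandroff duplicates. It is a countable union of edge-end spaces if, and only if, it arises from them by transfinitely iterated extensions. We also describe a strictly increasing chain of classes $\Omega_E=\Omega_1\subsetneq\Omega_2\subsetneq\dots\subsetneq\Omega_{\omega_1}=\Omega$, and show how to read the position of an end space in this chain from any pruned special tree that represents it.
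\end{abstract}

\section{Introduction}
\paragraph{}
Two topological spaces are commonly built from the one-way infinite paths of a graph $G$:

\begin{itemize}
\item \textbf{The end space $\Omega(G)$:} Following Halin \cite{halin}, two such paths are identified when no finite set of vertices separates their tails. A basic open set consists of the classes with tails in a given component of $G\setminus F$, where $F\subseteq V(G)$ is finite;
\item \textbf{The edge-end space $\Omega_E(G)$:} Following Hahn, Laviolette and \v{S}irá\v{n} \cite{hls}, the identification is made with finite sets of edges instead. The basic open sets are defined as above, now for finite $F\subseteq E(G)$.
\end{itemize}

Let $\Omega$ and $\Omega_E$ be the classes of spaces homeomorphic to an end space and to an edge-end space, respectively. The main theorem of Aurichi, Magalhães Júnior and Real in \cite{amr} states that $\Omega_E\subsetneq\Omega$. They showed that first-countable Lindelöf edge-end spaces are metrizable, which excludes the Alexandroff duplicate of the Cantor set from $\Omega_E$. Pitz in \cite{pitzedge} removed the Lindelöf hypothesis by means of a representation theorem for edge-end spaces. Afterwards, Real in \cite{real} characterized $\Omega_E$ by a subbase property, refining the description of $\Omega$ given by Pitz in \cite{pitzchar}. More recently, Duzi, Fernandes and Magalhães Júnior in \cite{dfm} characterized both classes by a transfinite game, and described when two trees have homeomorphic ray spaces.

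This paper measures the gap between the two classes. For an end space $X$, let $e(X)$ be the least number of subspaces, each one an edge-end space, whose union is $X$. The Alexandroff duplicate of the Cantor set is the union of a Cantor set and a discrete space, so the example of \cite{amr} has $e(X)=2$. The analogous invariant for metrizable subspaces is the metrizability number, studied for compact and locally compact spaces in \cite{is,jss}, among other works.

We find all the values of $e$ and characterize each of them. Two notions, defined precisely in Sections \ref{sec:finite} and \ref{sec:countable}, appear in the statement. An \textit{$n$-fold duplicate} is obtained by nesting Alexandroff's construction $n$ times, always over spaces that are not $\sigma$-discrete. A space has a \textit{rank} if it has at most one point or, recursively, if it maps continuously into an edge-end space with fibers of smaller rank.

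\begin{thm}\label{main}
Let $X$ be an end space.
\begin{enumerate}
\item For an integer $n\geq1$, we have $e(X)\leq n$ if, and only if, $X$ embeds in a product of $n$ edge-end spaces. This happens if, and only if, $X$ contains no $n$-fold duplicate.
\item We have $e(X)\leq\aleph_0$ if, and only if, $X$ has a rank.
\item We always have $e(X)\leq\aleph_1$, and $X$ embeds as a closed subspace in a countable product of edge-end spaces.
\end{enumerate}
Moreover, for each $\kappa\in\{1,2,3,\dots,\aleph_0,\aleph_1\}$ there is a graph $G$ on at most $\aleph_1$ vertices such that $\Omega(G)$ is compact and first-countable and $e(\Omega(G))=\kappa$.
\end{thm}

The gap can be divided further if the pieces are required to come in order. For an ordinal $1\leq\alpha\leq\omega_1$, let $\Omega_\alpha$ be the class of end spaces $X$ admitting a non-decreasing sequence $(X_\beta)_{1\leq\beta\leq\alpha}$ of closed sets such that $X_\alpha=X$ and every \textbf{layer} $X_\beta\setminus\bigcup_{\gamma<\beta}X_\gamma$ is a (possibly empty) edge-end space.

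\begin{thm}\label{chain}
We have $\Omega_E=\Omega_1\subsetneq\Omega_2\subsetneq\dots\subsetneq\Omega_\omega\subsetneq\Omega_{\omega+1}\subsetneq\dots\subsetneq\Omega_{\omega_1}=\Omega$. In fact, each $\Omega_\alpha$ contains a compact first-countable space that lies in no earlier class.
\end{thm}

All proofs are in ZFC. They start from the representation theorems of Kurkofka and Pitz in \cite{kp} and of Pitz in \cite{pitzedge}, which realize the points of our spaces as chains in a tree. Section \ref{sec:paths} shows that the topology constrains the inclusions between these chains outside a $\sigma$-discrete set. Section \ref{sec:shorter} shows that, conversely, any $\sigma$-discrete set of chains can be turned into nodes of a new tree. Sections \ref{sec:finite} and \ref{sec:countable} then treat finite and countable unions.

\section{Edge-end spaces inside path spaces}\label{sec:paths}
\paragraph{}
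All spaces below are Hausdorff. A \textbf{tree} is a partial order $T$ with a least element, its root, in which the predecessors of every node are well-ordered. For $t\in T$ we write $\dc{t}=\{s:s\leq t\}$ and $\uc{t}=\{s:s\geq t\}$, and for $C\subseteq T$ we write $\dc{C}=\bigcup_{t\in C}\dc{t}$. The \textbf{height} of $t$ is the order type of $\dc{t}\setminus\{t\}$, and the height of $T$ is the least ordinal that is not the height of a node. The tree is \textbf{special} if it is a countable union of antichains. In this case all its chains are countable.

From now on, a \textbf{path} is a non-empty down-closed chain of a tree. It is \textbf{principal} if it has a maximum, and it is a \textbf{ray} otherwise. A \textbf{top} of a path $x$ is a node $s$ with $\dc{s}\setminus\{s\}=x$. The set $\cP(T)$ of all paths is a compact subspace of $2^T$, whose topology is generated by the sets $[t]=\{x\in\cP(T):t\in x\}$ and their complements. A node outside a path $x$ either lies in $\uc{s}$ for a top $s$ of $x$ or is incomparable with some node of $x$. Hence, the sets
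\[
[t,F]=[t]\setminus\bigcup_{s\in F}[s],\qquad t\in x,\quad F\text{ a finite set of tops of }x,
\]
form a neighborhood base at $x$. In particular, $\cP(T)$ is first-countable if $T$ is special and each path has countably many tops.

The subspace of rays is denoted by $\cR(T)$, and we call $X$ a \textbf{$T$-space} if $\cR(T)\subseteq X\subseteq\cP(T)$. The two results on which we rely read as follows:

\begin{thm}[\cite{kp}, Theorem 1 and Sections 4--5]\label{repend}
Up to homeomorphism, the end spaces are the spaces $\cR(T)$ for special trees $T$. Each such $\cR(T)$ is homeomorphic to the end space of a graph with vertex set $T$.
\end{thm}

\begin{thm}[\cite{pitzedge}, Theorem 2; see also \cite{real}, Section 3]\label{repedge}
Up to homeomorphism, the edge-end spaces are the $S$-spaces for trees $S$ of height at most $\omega$.
\end{thm}

A non-empty end space can be represented by a tree that is \textbf{pruned}, meaning that every node lies in a ray: it suffices to delete the other nodes. Note also that topological sums of edge-end spaces are edge-end spaces, as seen by joining the corresponding trees above a new root.

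\begin{remark}\label{tspace}
If $T$ is special, then every $T$-space $X$ is the end space of a graph on at most $|T|\cdot\aleph_0$ vertices. Indeed, similarly to \cite{pitzchar,real}, replace each node $t$ with $\dc{t}\in X$ by a chain of type $\omega$. The resulting tree $T^+$ is special, and its rays are exactly the preimages of the members of $X$ under the projection $T^+\to T$. This bijection matches the subbasic sets, so that $X\cong\cR(T^+)$.
\end{remark}

For the rest of this section, fix a special tree $T$. Call $W\subseteq T$ \textbf{short} if each node of $W$ has only finitely many predecessors in $W$. After adding a new root $*$ to such a set we obtain a tree $W^*$ of height at most $\omega$, together with a continuous map
\[
\pi_W:\cP(T)\to\cP(W^*),\qquad x\mapsto(x\cap W)\cup\{*\}.
\]
Let $\cR_W$ be the set of rays $x$ of $T$ such that $x\cap W$ is cofinal in $x$. These sets are our basic supply of edge-end subspaces:

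\begin{lemma}\label{short}
If $W$ is short, then $\cR_W\cong\cR(W^*)$, so $\cR_W$ is a metrizable edge-end space. In particular, for each countable limit ordinal $\lambda$, the rays of order type $\lambda$ form an edge-end space.
\end{lemma}
\begin{proof}
The map $\pi_W$ restricts to a continuous bijection $\cR_W\to\cR(W^*)$. To see that its inverse is continuous, consider a basic neighborhood $[t,F]$ of $x\in\cR_W$ and choose $w\in x\cap W$ with $w\geq t$. Since $W$ is short, none of its nodes lies above all of $x$. Thus, no member of $\cR_W$ contains a top of $x$, and $[w]\cap\cR_W\subseteq[t,F]$. For the last assertion, let $W$ consist of the nodes whose heights belong to a fixed increasing $\omega$-sequence cofinal in $\lambda$.
\end{proof}

A space is \textbf{$\sigma$-discrete} if it is a countable union of discrete subspaces, which need not be closed. This property passes to subspaces, to finite products and to preimages under continuous injections. Moreover, a union of $\sigma$-discrete sets lying in pairwise disjoint open sets is $\sigma$-discrete. In path spaces, it has a combinatorial form:

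\begin{lemma}\label{selector}
A set $D\subseteq\cP(T)$ is $\sigma$-discrete if, and only if, there is a countable-to-one map $c:D\to T$ with $c(x)\in x$ for all $x\in D$. In particular, the set of principal paths is $\sigma$-discrete.
\end{lemma}
\begin{proof}
Given $c$ and an antichain $A$, the countable sets $c^{-1}(t)$ with $t\in A$ lie in the pairwise disjoint open sets $[t]$. Hence, $c^{-1}(A)$ is $\sigma$-discrete, and so is $D$ because $T$ is special.

For the converse, we may assume that $D$ is discrete. For each $x\in D$, choose a basic neighborhood $[c(x),F_x]$ meeting $D$ only in $x$. If $x\neq y$ and $c(x)=c(y)$, then $y$ contains a top of $x$ and $x$ contains a top of $y$, which is impossible. Thus, $c$ is injective.
\end{proof}

The next lemma says that, as far as a $\sigma$-disjoint family of open sets is concerned, the tops in a basic neighborhood matter only at a $\sigma$-discrete set of points:

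\begin{lemma}\label{cone}
Let $Y\subseteq\cP(T)$, and let $\cU$ be a countable union of families of pairwise disjoint open subsets of $Y$. Then, there is a $\sigma$-discrete set $D\subseteq Y$ such that, whenever $U\in\cU$ and $x\in U\setminus D$, some $t\in x$ satisfies $[t]\cap Y\subseteq U$.
\end{lemma}
\begin{proof}
We may assume that the members of $\cU$ are pairwise disjoint. For $x\in\bigcup\cU$, let $U_x$ be the member containing $x$. Let $D$ be the set of those $x\in\bigcup\cU$ for which no $t\in x$ satisfies $[t]\cap Y\subseteq U_x$. For $x\in D$, choose a basic neighborhood with $[c(x),F_x]\cap Y\subseteq U_x$.

Suppose that $x,y\in D$ are incomparable under inclusion and that $c(x)=c(y)$. Pick $u\in y\setminus x$, so that $u>c(x)$. If a path contained both $u$ and a top of $x$, then $x\subseteq\dc{u}\subseteq y$. Therefore, $[u]\subseteq[c(x),F_x]$ and $y\in[u]\cap Y\subseteq U_x$. This gives $U_y=U_x$ and contradicts $y\in D$. Hence, each fiber of $c$ consists of initial segments of a single countable well-ordered set, and is countable. By Lemma \ref{selector}, $D$ is $\sigma$-discrete.
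\end{proof}

\begin{corol}\label{maximal}
If $Y\subseteq\cP(T)$ is an edge-end space, then the members of $Y$ that are properly contained in other members of $Y$ form a $\sigma$-discrete set.
\end{corol}
\begin{proof}
Let $f:Y\to\cP(S)$ be an embedding, where $S$ has height at most $\omega$. Apply Lemma \ref{cone} to $\{f^{-1}([s]):s\in S\}$, and enlarge the resulting set $D$ by the preimages of the principal paths. If $x\in Y\setminus D$ and $x\subseteq y\in Y$, then $f(x)\subseteq f(y)$. As $f(x)$ is a ray of $S$, it is a maximal path. Thus, $f(x)=f(y)$ and $x=y$.
\end{proof}

\section{Construction of trees of least height}\label{sec:shorter}
\paragraph{}
For $1\leq\alpha<\omega_1$, an \textbf{$\alpha$-chain} of a tree $T$ is a strictly increasing sequence $(x_\beta)_{1\leq\beta\leq\alpha}$ of rays such that $x_\alpha$ has a top. A node of height $\omega\cdot\alpha$ gives rise to an $\alpha$-chain, formed by the rays of order types $\omega\cdot\beta$ below it. In this section we prove that these chains, taken modulo $\sigma$-discrete sets, decide membership in $\Omega_\alpha$:

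\begin{thm}\label{levels}
For a pruned special tree $T$ and an ordinal $1\leq\alpha<\omega_1$, the following are equivalent:
\begin{enumerate}
\item $\cR(T)\in\Omega_\alpha$;
\item Some $\sigma$-discrete subset of $\cR(T)$ contains a term of every $\alpha$-chain of $T$;
\item $\cR(T)$ is homeomorphic to an $S$-space for a special tree $S$ of height at most $\omega\cdot\alpha$.
\end{enumerate}
\end{thm}

The main task is to build the tree $S$ from a $\sigma$-discrete set $D$. We will cut $T$ into chains that absorb the rays of $D$, and then replace each chain by a tree without rays. By an \textbf{interval} of $T$ we mean a non-empty chain containing every node that lies between two of its elements. Final segments are understood to be non-empty.

\begin{lemma}\label{partition}
If $T$ is special and $D\subseteq\cR(T)$ is $\sigma$-discrete, then $T$ has a partition into intervals such that each $x\in D$ has a final segment inside one of them.
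\end{lemma}
\begin{proof}
Take $c$ as in Lemma \ref{selector} and put $E_x=x\cap\uc{c(x)}$ for $x\in D$. Each $E_x$ is countable. Each node $t$ lies in $E_x$ for only countably many $x$, since this requires $c(x)\leq t$. Therefore, the graph on $D$ that joins $x$ and $y$ when $E_x\cap E_y\neq\emptyset$ has countable components.

Enumerate a component as $x_0,x_1,\dots$. We choose pairwise disjoint sets $I_k$, each one empty or a final segment of $E_{x_k}$. If $I_j\cap x_k$ is cofinal in $x_k$ for some $j<k$, then the interval $I_j$ contains a final segment of $x_k$, and we set $I_k=\emptyset$. Otherwise, the finitely many sets $I_j\cap x_k$ with $j<k$ are bounded in $x_k$, and we let $I_k$ be a final segment of $E_{x_k}$ avoiding them. Intervals chosen for different components are disjoint. The remaining nodes are added as singletons.
\end{proof}

An interval $I$ is itself a tree. Its path space $\cP(I)$ consists of its non-empty initial segments, well-ordered by inclusion and carrying the order topology. The following standard observation applies to it:

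\begin{lemma}\label{ordinal}
Let $K$ be a countable well-ordered set with a maximum, endowed with the order topology. Then, there is a tree order $\sqsubseteq$ on $K$ without infinite chains such that $\{q\in K:p\sqsubseteq q\}$ is clopen for every $p\in K$.
\end{lemma}
\begin{proof}
We use induction on the order type, the case of a singleton being trivial. Let $m=\max K$. We split $K\setminus\{m\}$ into clopen convex pieces, each having a maximum: a single piece if $m$ has an immediate predecessor, and otherwise the pieces $[\min K,m_0],(m_0,m_1],\dots$ for an increasing sequence $(m_i)$ converging to $m$. The pieces have smaller order type than $K$. Order each of them by induction, keep different pieces incomparable, and make $m$ the root.
\end{proof}

Combining the two lemmas, we can rebuild the tree without changing its path space:

\begin{prop}\label{surgery}
Let $T$ be special and let $D\subseteq\cR(T)$ be $\sigma$-discrete. Then, there are a special tree $S$ and a homeomorphism $h:\cP(S)\to\cP(T)$ such that, for every $z\in\cR(S)$:
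\begin{enumerate}
\item $h(z)\in\cR(T)\setminus D$;
\item $h(z)\subsetneq h(z')$ whenever $z\subsetneq z'\in\cP(S)$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a partition as in Lemma \ref{partition}. The letters $I$ and $J$ will denote its members, and we write $I<J$ if $\min I<\min J$. The intervals met by a path are well-ordered by $<$. Moreover,
\begin{equation}\label{trace}
y\cap I=\dc{\min J}\cap I\qquad\text{whenever $I<J$ and $y\in\cP(T)$ meets $J$.}
\end{equation}
Indeed, $\min J\in y$, so every $t\in y\cap I$ is comparable with $\min J$. If $t\geq\min J$, then $\min J$ would belong to the interval $I$.

For each $I$, let $\sqsubseteq_I$ be the order on $\cP(I)$ given by Lemma \ref{ordinal}. The nodes of $S$ are the elements of the disjoint union $\bigcup_I\cP(I)$. For $p\in\cP(I)$ and $q\in\cP(J)$, we declare $p\preceq q$ in the following two cases:
\begin{itemize}
\item $I=J$ and $p\sqsubseteq_I q$;
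\item $I<J$ and $p\sqsubseteq_I\dc{\min J}\cap I$.
\end{itemize}
For $p\in\cP(I)$, the set $U_p=\{y\in[\min I]:p\sqsubseteq_I y\cap I\}$ is clopen in $\cP(T)$, because $y\mapsto y\cap I$ is continuous on the clopen set $[\min I]$. By (\ref{trace}), $p\preceq q$ implies $U_q\subseteq U_p$. In turn, this inclusion implies $\dc{q}\in U_p$, where the down-closure is taken in $T$. Finally, $\dc{q}\in U_p$ implies $p\preceq q$, again by (\ref{trace}), since for $q\in\cP(J)$ the path $\dc{q}$ meets only $J$ and the intervals $I<J$. So these three conditions are equivalent. In particular, $\preceq$ is transitive, and it is clearly reflexive and antisymmetric.

For $y\in\cP(T)$, define
\[
g(y)=\{p\in S:y\in U_p\}=\bigcup_{I\cap y\neq\emptyset}\{p\in\cP(I):p\sqsubseteq_I y\cap I\}.
\]
This set is down-closed in $S$. By (\ref{trace}), it is a well-ordered sum of non-empty finite chains, and thus it is well-ordered. Since $\{p:p\preceq q\}=g(\dc{q})$, it follows that $S$ is a tree. Its root is the $\sqsubseteq_I$-least element for the interval $I$ containing the root of $T$. If $A$ is an antichain of $T$ and $k<\omega$, then the elements of $\sqsubseteq_I$-height $k$ in the sets $\cP(I)$ with $\min I\in A$ form an antichain of $S$. Hence, $S$ is special.

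The map $g:\cP(T)\to\cP(S)$ is continuous, because the sets $U_p$ are clopen. It is injective, because $g(y)$ determines $y\cap I$ for every $I$. We have seen that its range contains the principal paths of $S$.

Now, let $z$ be a ray of $S$ and put $\cJ=\{J:z\cap\cP(J)\neq\emptyset\}$. This is a chain under $<$. It has no maximum, since each $z\cap\cP(J)$ is finite. Therefore, $x=\bigcup_{J\in\cJ}\dc{\min J}$ is a ray of $T$. No final segment of $x$ lies in a single interval of the partition, so $x\notin D$. We claim that $g(x)=z$. If $I$ does not meet $x$, then both $g(x)$ and $z$ avoid $\cP(I)$. If $I$ meets $x$, choose $J\in\cJ$ with $I<J$ and $q\in z\cap\cP(J)$. For $p\in\cP(I)$, (\ref{trace}) then gives
\[
p\in z\iff p\preceq q\iff p\sqsubseteq_I x\cap I\iff p\in g(x).
\]

Thus, $g$ is a continuous bijection between compact spaces, and $h=g^{-1}$ is a homeomorphism satisfying the first item. If $z\subsetneq z'$, then $h(z')$ meets every $J\in\cJ$. Hence, it contains $x=h(z)$, and the inclusion is strict because $h$ is injective.
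\end{proof}

In the opposite direction, a tree of small height splits into layers along its limit levels:

\begin{lemma}\label{layers}
Let $1\leq\alpha\leq\omega_1$. If $S$ is a special tree of height at most $\omega\cdot\alpha$, then every $S$-space $X$ belongs to $\Omega_\alpha$. In particular, $\Omega_{\omega_1}=\Omega$.
\end{lemma}
\begin{proof}
By Remark \ref{tspace}, $X$ is an end space. Let $X_\beta$ consist of the members of $X$ of order type at most $\omega\cdot\beta$. This set is closed, as it is defined by avoiding all nodes of height $\omega\cdot\beta$. If $\beta$ is a limit ordinal, the corresponding layer is the set of rays of order type $\omega\cdot\beta$. It is empty when $\beta=\omega_1$, and Lemma \ref{short} applies otherwise. If $\beta=\gamma+1$, the layer is the topological sum of its intersections with the sets $[t]$, where $t$ has height $\omega\cdot\gamma$. Each intersection is homeomorphic to an $S_t$-space, where $S_t$ consists of the nodes of $\uc{t}$ of height less than $\omega\cdot\beta$ in $S$. Since $S_t$ has height at most $\omega$, Theorem \ref{repedge} applies. The last assertion holds because special trees have height at most $\omega_1$.
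\end{proof}

\begin{proof}[Proof of Theorem \ref{levels}]
$(1)\Rightarrow(2)$. Let $(X_\beta)_{1\leq\beta\leq\alpha}$ witness that $X=\cR(T)$ lies in $\Omega_\alpha$, and let $\varphi(x)$ be the index of the layer containing $x$. Apply Lemma \ref{cone} to the countably many open sets $X\setminus X_\beta$, and Corollary \ref{maximal} to each layer. Let $D$ be the union of the $\sigma$-discrete sets obtained. If $x\in X\setminus D$ and $x\subsetneq y\in X$, then $\varphi(y)\geq\varphi(x)$ by the lemma and $\varphi(y)\neq\varphi(x)$ by the corollary. Hence, an $\alpha$-chain $(x_\beta)$ avoiding $D$ would satisfy $\varphi(x_\beta)\geq\beta$ for all $\beta$. As $T$ is pruned, some ray $y$ contains a top of $x_\alpha$. Then $\varphi(y)>\alpha$, which is absurd.

$(2)\Rightarrow(3)$. Apply Proposition \ref{surgery} to the given set $D$. Then, $h^{-1}(\cR(T))$ is an $S$-space. Any $\alpha$-chain of $S$ would be mapped by $h$ to an $\alpha$-chain of $T$ avoiding $D$. Thus, $S$ has no node of height $\omega\cdot\alpha$.

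$(3)\Rightarrow(1)$. This is Lemma \ref{layers}.
\end{proof}

A diagonal argument now separates the countable levels in Theorem \ref{chain}:

\begin{corol}\label{binary}
Let $1\leq\alpha<\omega_1$, and let $T$ be the tree of all binary sequences of length less than $\omega\cdot\alpha$. Then, $\cR(T)$ is compact and first-countable, and it belongs to $\Omega_\alpha$ but to no $\Omega_\beta$ with $\beta<\alpha$.
\end{corol}
\begin{proof}
The tree is pruned, and it is special because its height is countable. Every path has at most two tops. Hence, $\cP(T)$ is first-countable and its principal paths are isolated, so that $\cR(T)$ is compact. By Lemma \ref{layers}, $\cR(T)\in\Omega_\alpha$.

Identify the rays of $T$ with the binary sequences of limit length $\lambda$, where $\omega\leq\lambda\leq\omega\cdot\alpha$. Let $D\subseteq\cR(T)$ be $\sigma$-discrete, take $c$ as in Lemma \ref{selector}, and write $D=\bigcup_{k<\omega}D_k$ with $c$ injective on each $D_k$. There are countably many triples $(k,\xi,\lambda)$ with $k<\omega$, $\lambda$ as above and $\xi<\lambda$. Since each set $[\xi,\lambda)$ is infinite, we can choose pairwise distinct ordinals $\eta(k,\xi,\lambda)\in[\xi,\lambda)$.

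We define $b:\omega\cdot\alpha\to\{0,1\}$ by recursion. Suppose that $\eta=\eta(k,\xi,\lambda)$ and that some $d\in D_k$ of length $\lambda$ satisfies $c(d)=b|_\xi$. This $d$ is unique, and we put $b(\eta)=1-d(\eta)$. In all other cases, put $b(\eta)=0$. If a ray $d=b|_\lambda$ belonged to $D_k$, then $c(d)=b|_\xi$ for some $\xi<\lambda$, and $b$ would differ from $d$ at $\eta(k,\xi,\lambda)$. Therefore, for $1\leq\beta<\alpha$, the $\beta$-chain $(b|_{\omega\cdot\gamma})_{1\leq\gamma\leq\beta}$ avoids $D$. By Theorem \ref{levels}, $\cR(T)\notin\Omega_\beta$.
\end{proof}

\section{Finite unions and products of edge-end spaces}\label{sec:finite}
\paragraph{}
At the finite levels, the order of the layers turns out to be irrelevant, and there is a description by forbidden subspaces. To introduce them, let $Y$ be a space and let $Z_y$, for $y\in Y$, be non-empty spaces. The \textbf{duplicate} of $Y$ with fibers $Z_y$ is the disjoint union $Y\cup\bigcup_{y\in Y}Z_y$ with the following topology:
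\begin{itemize}
\item Each $Z_y$ is an open subspace;
\item The basic neighborhoods of $y\in Y$ are the sets $U\cup\bigcup_{z\in U\setminus\{y\}}Z_z$, where $U$ is an open neighborhood of $y$ in $Y$.
\end{itemize}
This is a familiar variant of the Alexandroff duplicate, which is the case where all fibers are singletons. A \textbf{$0$-fold duplicate} is a singleton. An \textbf{$(n+1)$-fold duplicate} is a duplicate of a space that is not $\sigma$-discrete, all of whose fibers are $n$-fold duplicates. The aim of this section is the following strong form of the first item of Theorem \ref{main}:

\begin{thm}\label{finite}
For an end space $X$ and an integer $n\geq1$, the following are equivalent:
\begin{enumerate}
\item $X\in\Omega_n$;
\item $X$ is a union of $n$ edge-end spaces;
\item $X$ is a union of $n$ subspaces, each admitting a continuous injection into an edge-end space;
\item $X$ embeds as a closed subspace in a product of $n$ edge-end spaces;
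\item $X$ admits a continuous injection into a product of $n$ edge-end spaces;
\item No subspace of $X$ is homeomorphic to an $n$-fold duplicate.
\end{enumerate}
\end{thm}

We first check that duplicates are obstructions:

\begin{prop}\label{obstruction}
For $n\geq1$, an $n$-fold duplicate satisfies neither (3) nor (5).
\end{prop}
\begin{proof}
Let $A=Y\cup\bigcup_{y\in Y}Z_y$ be an $n$-fold duplicate. We start with an observation.

\smallskip
\noindent\texttt{Claim:} Let $B\subseteq A$ and let $f:B\to\cP(S)$ be continuous, where $S$ has height at most $\omega$. For all $y\in Y\cap B$ outside a $\sigma$-discrete set, if $f(y)$ is a ray, then $f$ is constant on $\{y\}\cup(Z_y\cap B)$.
\smallskip

Indeed, let $D_k$ be the set of those $y\in Y\cap B$ for which $f(y)$ contains a node $s$ of height $k$ with $f(Z_y\cap B)\not\subseteq[s]$. Given such $y$ and $s$, continuity provides a neighborhood $U$ of $y$ in $Y$ such that $f(z)\in[s]$ and $f(Z_z\cap B)\subseteq[s]$ for all $z\in(U\cap B)\setminus\{y\}$. Then $U\cap D_k=\{y\}$, so $D_k$ is discrete. If $y$ lies in no $D_k$, then $f(y)\subseteq f(w)$ for all $w\in Z_y\cap B$. Rays of $S$ are maximal paths, so the claim follows.

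Suppose that $A=B_1\cup\dots\cup B_n$, with continuous injections $f_i:B_i\to\cP(S_i)$ and trees $S_i$ of height at most $\omega$. Some $Y\cap B_i$ is not $\sigma$-discrete, while the points that $f_i$ sends to principal paths form a $\sigma$-discrete set. By the claim, $f_i$ is constant on $\{y\}\cup(Z_y\cap B_i)$ for some $y\in Y\cap B_i$. Hence, $Z_y\cap B_i=\emptyset$, and $Z_y$ is covered by the other $n-1$ sets. This is absurd for $n=1$, and is excluded by induction for $n>1$.

Now, suppose that $(f_1,\dots,f_n):A\to\prod_{i=1}^n\cP(S_i)$ is a continuous injection. The points all of whose coordinates are principal form a $\sigma$-discrete set. Applying the claim to every coordinate, we find $y\in Y$ and $i$ such that $f_i$ is constant on $\{y\}\cup Z_y$. For $n=1$, this contradicts injectivity. For $n>1$, the other $n-1$ coordinates give an injection on $Z_y$, which is excluded by induction.
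\end{proof}

Within a ray space, duplicates arise from antichains of tops:

\begin{lemma}\label{findduplicate}
Let $Y\subseteq\cR(T)$. For each $y\in Y$, fix a top $s_y$ of $y$ and a non-empty set $Z_y\subseteq[s_y]$. If $\{s_y:y\in Y\}$ is an antichain, then the subspace $A=Y\cup\bigcup_{y\in Y}Z_y$ of $\cP(T)$ is the duplicate of $Y$ with fibers $Z_y$.
\end{lemma}
\begin{proof}
Distinct rays have distinct tops. No $y\in Y$ contains a node $s_z$, since this would give $s_z<s_y$. Thus, the union is disjoint and $Z_y=A\cap[s_y]$ is open in $A$.

Let $[t,F]$ be a basic neighborhood of $y\in Y$ with $s_y\in F$, and take $z\in Y\setminus\{y\}$ and $w\in Z_z$. We have $z\subseteq w$ and $w\setminus z\subseteq\uc{s_z}$. As $s_z$ is neither an element nor a top of $y$, the set $\{t\}\cup F$ avoids $\uc{s_z}$. Hence, $w\in[t,F]$ if, and only if, $z\in[t,F]$. This shows that $A\cap[t,F]=U\cup\bigcup_{z\in U\setminus\{y\}}Z_z$ for $U=Y\cap[t,F]$. These sets $U$ form a neighborhood base at $y$ in $Y$, so the two topologies agree.
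\end{proof}

\begin{prop}\label{noduplicate}
Let $T$ be a pruned special tree and $n\geq1$. If $\cR(T)$ contains no $n$-fold duplicate, then some $\sigma$-discrete set of rays contains a term of every $n$-chain of $T$.
\end{prop}
\begin{proof}
We argue by induction on $n$. Call a top $s$ of a ray \textit{heavy} if $[s]\cap\cR(T)$ contains an $(n-1)$-fold duplicate, and \textit{light} otherwise. Let $Y$ be the set of rays $y$ that have a heavy top, and choose one such top $s_y$ for each. For every antichain $A$ of $T$, the set $\{y\in Y:s_y\in A\}$ is $\sigma$-discrete, as otherwise Lemma \ref{findduplicate} would produce an $n$-fold duplicate. Since $T$ is special, $Y$ is $\sigma$-discrete. If $n=1$, all tops of rays are heavy because $T$ is pruned, so $Y$ is as required.

Assume that $n>1$, and let $L$ be the antichain of minimal light nodes. For $s\in L$, the map $x\mapsto x\cap\uc{s}$ identifies $[s]\cap\cR(T)$ with the ray space of the pruned special tree $\uc{s}$. By induction, a $\sigma$-discrete set $D_s\subseteq[s]\cap\cR(T)$ contains a term of every $(n-1)$-chain lying in $[s]$. The set $D=Y\cup\bigcup_{s\in L}D_s$ is $\sigma$-discrete. Consider an $n$-chain $x_1\subsetneq\dots\subsetneq x_n$ with $x_1\notin Y$. The top of $x_1$ contained in $x_2$ is light, so $x_2$ contains some $s\in L$. Then, one of $x_2,\dots,x_n$ belongs to $D_s$.
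\end{proof}

It remains to construct embeddings into products. The use of antichains as coordinates is the idea behind the fact that path spaces of special trees are Eberlein compact \cite{gruenhage}.

\begin{prop}\label{product}
Let $T$ be special. Every $T$-space $X$ embeds as a closed subspace in a countable product of edge-end spaces. If $T$ has height at most $\omega\cdot n$, then $n$ factors suffice.
\end{prop}
\begin{proof}
Write $T=\bigcup_kA_k$ as follows. In general, the sets $A_k$ with $k<\omega$ are antichains. If the height is at most $\omega\cdot n$, then $A_k$ consists instead of the nodes with height in $[\omega\cdot k,\omega\cdot(k+1))$, for $k<n$. In both cases, the set $W_k$ formed by the nodes of $A_k$ and their immediate successors is short. The map $\pi=(\pi_{W_k})_k$ is continuous and injective on the compact space $\cP(T)$. Thus, it is a closed embedding into $\prod_k\cP(W_k^*)$.

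For $t\in A_k$, the path $\pi_{W_k}(y)$ has maximum $t$ if, and only if, $y=\dc{t}$. Let $Y_k$ be obtained from $\cP(W_k^*)$ by deleting the paths whose maximum is a node $t\in A_k$ with $\dc{t}\notin X$. By Theorem \ref{repedge}, each $Y_k$ is an edge-end space, and $X=\pi^{-1}(\prod_kY_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We may assume that $X=\cR(T)$ for a pruned special tree $T$. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ and $(4)\Rightarrow(5)$ are trivial, and $(1)\Rightarrow(4)$ follows from Theorem \ref{levels} and Proposition \ref{product}. Since (3) and (5) pass to subspaces, each of them implies (6) by Proposition \ref{obstruction}. Finally, $(6)\Rightarrow(1)$ follows from Proposition \ref{noduplicate} and Theorem \ref{levels}.
\end{proof}

\section{Countable unions and Aronszajn trees}\label{sec:countable}
\paragraph{}
To describe countable unions, we use a recursive definition in the spirit of the normal rank of graphs introduced by Bürger and Kurkofka in \cite{bk}:
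\begin{itemize}
\item A space has \textbf{rank} $0$ if it has at most one point;
\item For an ordinal $\rho>0$, a space with no smaller rank has \textbf{rank} $\rho$ if it admits a continuous map into an edge-end space all of whose fibers have rank less than $\rho$.
\end{itemize}
By induction, subspaces of a space of rank $\rho$ have rank at most $\rho$. By Theorem \ref{finite}, the end spaces of rank at most $1$ are exactly the edge-end spaces. The result below is reminiscent of the classical theorem that a compact metric space is countable-dimensional precisely when it has a transfinite inductive dimension.

\begin{thm}\label{countable}
For a special tree $T$ and $X=\cR(T)$, the following are equivalent:
\begin{enumerate}
\item $X$ is a countable union of edge-end spaces;
\item $X$ is a countable union of subspaces that embed in edge-end spaces;
\item $X=\bigcup_{n<\omega}\cR_{W_n}$ for some short sets $W_n\subseteq T$;
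\item $X$ has a rank.
\end{enumerate}
\end{thm}

Its proof requires a way of extracting short sets from continuous maps:

\begin{lemma}\label{cover}
Let $T$ be special. Each of the following sets is covered by countably many sets $\cR_W$ with $W$ short:
\begin{enumerate}
\item Any $\sigma$-discrete set $D\subseteq\cR(T)$;
\item The set $N_f=\{x\in Y:f(x)\text{ is a ray and $f$ is not constant on any neighborhood of }x\}$, where $Y\subseteq\cR(T)$, the tree $S$ has height at most $\omega$ and $f:Y\to\cP(S)$ is continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, take $c$ as in Lemma \ref{selector}. After splitting $D$ into countably many parts, we may assume that $c$ is injective and that its range is an antichain. In each $x\in D$, choose an increasing cofinal $\omega$-sequence starting at $c(x)$. The union $W$ of these sequences is short, and $D\subseteq\cR_W$.

For the second item, let $W_k$ be the antichain of minimal nodes $t\in T$ such that $f([t]\cap Y)\subseteq[s]$ for some $s\in S$ of height $k$. If $u<t$ with $u\in W_j$ and $t\in W_k$, then $j<k$ by the minimality of $t$. Hence, $W=\bigcup_kW_k$ is short. Let $D$ be given by Lemma \ref{cone} for $\{f^{-1}([s]):s\in S\}$. Any $x\in N_f\setminus D$ meets every $W_k$. If $x\cap W$ were bounded by some $t\in x$, then every $y\in[t]\cap Y$ would satisfy $f(x)\subseteq f(y)$, and $f$ would be constant on $[t]\cap Y$. Thus, $N_f\subseteq\cR_W\cup D$, and the first item applies to $D$.
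\end{proof}

\begin{proof}[Proof of Theorem \ref{countable}]
The implication $(1)\Rightarrow(2)$ is trivial, and $(3)\Rightarrow(1)$ is Lemma \ref{short}.

$(2)\Rightarrow(3)$. Let $Y\subseteq X$ and let $f:Y\to\cP(S)$ be an embedding, where $S$ has height at most $\omega$. Each point of $Y\setminus N_f$ is isolated in $Y$ or is mapped to a principal path. So $Y\setminus N_f$ is $\sigma$-discrete, and Lemma \ref{cover} covers $Y$ by countably many sets $\cR_W$.

$(4)\Rightarrow(2)$. Call a space \textit{small} if it has the property in (2). Countable unions and arbitrary topological sums of small spaces are small. We show by induction on the rank that every $Y\subseteq X$ with a rank is small. This is clear for rank $0$. Otherwise, let $f:Y\to\cP(S)$ witness the rank of $Y$, where $S$ has height at most $\omega$. Its fibers are small by induction, and $Y$ is covered by the following countably many sets:
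\begin{itemize}
\item For each $k<\omega$, the union of the fibers over the paths $\dc{s}$ with $s$ of height $k$. These fibers lie in the disjoint open sets $f^{-1}([s])$, so their union is their topological sum;
\item The union of the interiors in $Y$ of all fibers, which is also a sum of small spaces;
\item The set $N_f$, which is small by Lemmas \ref{cover} and \ref{short}.
\end{itemize}

$(3)\Rightarrow(4)$. Suppose that $X$ has no rank. Note that, if $Y\subseteq X$ has no rank and $W$ is short, then some fiber of $\pi_W|_Y$ has no rank. We construct nodes $t_0<t_1<\cdots$ and sets $Y_0\supseteq Y_1\supseteq\cdots$ without rank such that $Y_n\subseteq[t_n]$, starting with the root $t_0$ and $Y_0=X$.

Given $t_n$ and $Y_n$, let $Y'$ be a fiber of $\pi_{W_n}|_{Y_n}$ without rank. All its members meet $W_n$ in the same set $C$, so they all contain the path $p=\dc{C\cup\{t_n\}}$. Let $A$ be the antichain of tops of $p$. The fibers of $\pi_A|_{Y'}$ are $Y'\cap\{p\}$ and the sets $Y'\cap[t]$ with $t\in A$. Hence, there is $t_{n+1}\in A$ such that $Y_{n+1}=Y'\cap[t_{n+1}]$ has no rank. By construction, no member of $Y_{n+1}$ meets $W_n\cap\uc{t_{n+1}}$.

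Consider the ray $x=\bigcup_m\dc{t_m}$. For $m>n$, the path $\dc{t_m}$ is contained in a member of the non-empty set $Y_m\subseteq Y_{n+1}$. Therefore, $x$ avoids $W_n\cap\uc{t_{n+1}}$. It follows that $x$ belongs to no $\cR_{W_n}$, contradicting (3).
\end{proof}

Unlike the chain in Theorem \ref{chain}, the hierarchy of ranks does not stop at $\omega_1$:

\begin{prop}\label{allranks}
Every ordinal is the rank of a compact end space.
\end{prop}
\begin{proof}
Let $T$ be a special tree such that $\cP(T)$ has a rank. We build a special tree $T'$ whose path space has a larger rank. Start with one copy of $T$, of \textit{generation} $0$. To every node of every copy of generation $k<\omega$, attach infinitely many new copies of generation $k+1$, whose roots become immediate successors of that node. At the end, above each ray meeting all these generations, place a copy of generation $\omega$ whose root is a top of that ray. Distinct copies of the same generation are incomparable, so $T'$ is special.

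For a copy $C$, let $P_C\cong\cP(T)$ be the set of down-closures in $T'$ of the paths of $C$. The roots of the copies of finite generation form a short set $W$. Each non-empty fiber of $\pi_W$ is either a set $P_C$ or the topological sum of such a set and a point. Hence, $\cP(T')$ has a rank.

To see that this rank is larger, it suffices to show that every continuous $f:\cP(T')\to\cP(S)$, with $S$ of height at most $\omega$, is constant on some $P_C$. Suppose not. We find copies $C_k$ of generation $k$, with roots $r_0<r_1<\cdots$, and nodes $s_k\in S$ of height $k$ such that $f([r_k])\subseteq[s_k]$. For $k=0$, take the roots of $T'$ and $S$. Given $C_k$, the principal paths are dense in $P_{C_k}$, so $f(\dc{t})\neq\dc{s_k}$ for some $t\in C_k$. Then, $f(\dc{t})$ contains an immediate successor $s_{k+1}$ of $s_k$. By continuity, all but finitely many of the copies attached to $t$ can serve as $C_{k+1}$. Now $f$ is constant on $\bigcap_k[r_k]$, which contains $P_C$ for a copy $C$ of generation $\omega$. This is a contradiction.

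Next, given a set of special trees whose path spaces have ranks, join them above a new root. The new path space contains copies of the given ones, and it has a rank, as shown by $\pi_A$ for the antichain $A$ of old roots. By transfinite induction, for every $\rho$ some compact end space has rank at least $\rho$. Among its closed subspaces of rank at least $\rho$, choose one, $Y$, of least rank. If this rank is positive, the fibers of a witnessing map are closed and have smaller rank, hence rank less than $\rho$. So $Y$ has rank exactly $\rho$. Finally, closed subspaces of end spaces are end spaces by \cite{pitzchar}.
\end{proof}

Even so, the ranks do not exhaust $\Omega$. Recall that an \textbf{Aronszajn tree} is an uncountable tree whose levels and chains are countable. Special Aronszajn trees exist in ZFC \cite{todorcevic}. They were used by Diestel and Leader in \cite{dl} to obstruct normal spanning trees, and they play a similar role here:

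\begin{prop}\label{aronszajn}
If $T$ is a special Aronszajn tree, then neither $\cR(T)$ nor $\cP(T)$ is a countable union of subspaces that embed in edge-end spaces.
\end{prop}
\begin{proof}
By Theorem \ref{countable}, it suffices to find, given short sets $W_0,W_1,\dots$, a ray lying in no $\cR_{W_n}$. We construct nodes $t_0<t_1<\cdots$ and down-closed sets $T=U_0\supseteq U_1\supseteq\cdots$ such that
\[
U_n\cap\uc{t_n}\text{ is uncountable}\qquad\text{and}\qquad U_{n+1}\cap\uc{t_{n+1}}\cap W_n=\emptyset.
\]
Let $t_0$ be the root, and suppose that $t_n$ and $U_n$ are defined. Since the levels of $T$ are countable, for every countable limit ordinal $\lambda$ above the height of $t_n$ there is a node $u_\lambda>t_n$ of height $\lambda$ such that $U_n\cap\uc{u_\lambda}$ is uncountable. In particular, $u_\lambda\in U_n$. There are two cases:
\begin{itemize}
\item Some $u_\lambda$ has infinitely many predecessors in $W_n$. As $W_n$ is short, it avoids $\uc{u_\lambda}$. We set $t_{n+1}=u_\lambda$ and $U_{n+1}=U_n$;
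\item Otherwise, for each $\lambda$ choose $v_\lambda$ with $t_n<v_\lambda<u_\lambda$ such that no $w\in W_n$ satisfies $v_\lambda\leq w<u_\lambda$. By Fodor's lemma, uncountably many $\lambda$ give nodes $v_\lambda$ of the same height. That level is countable, so there is a node $t_{n+1}$ with $v_\lambda=t_{n+1}$ for uncountably many $\lambda$. We let $U_{n+1}$ be the set of strict predecessors of the corresponding nodes $u_\lambda$.
\end{itemize}
The ray $x=\bigcup_n\dc{t_n}$ is contained in every $U_n$. Hence, it avoids $W_n\cap\uc{t_{n+1}}$, and $x\notin\cR_{W_n}$ for all $n$.
\end{proof}

We can now collect the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
The first two items follow from Theorems \ref{finite} and \ref{countable}, together with Theorem \ref{repend}. Every ray of a special tree has countable order type, so the third item follows from Lemma \ref{short} and Proposition \ref{product}.

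For the last assertion, we exhibit special trees $T$ with at most $\aleph_1$ nodes in which each path has countably many tops. Then, $\cP(T)$ is compact and first-countable, and by Remark \ref{tspace} it is the end space of a graph on at most $\aleph_1$ vertices. Let $T_1$ be the binary tree of height $\omega$, and fix a set $B$ of $\aleph_1$ of its rays. Being uncountable and second-countable, $B$ is not $\sigma$-discrete.
\begin{itemize}
\item Obtain $T_{n+1}$ from $T_1$ by placing a copy of $T_n$ above each ray of $B$, with its root as a top of that ray. By induction and Lemma \ref{findduplicate}, $T_n$ has height $\omega\cdot n$ and $\cP(T_n)$ contains an $(n-1)$-fold duplicate. Lemma \ref{layers} and Theorem \ref{finite} give $e(\cP(T_n))=n$;
\item Join all the trees $T_n$ above a new root. The resulting path space is the union of a point and of copies of all the spaces $\cP(T_n)$. It contains $n$-fold duplicates for every $n$, so its value of $e$ is $\aleph_0$;
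\item If $T$ is a special Aronszajn tree, then $e(\cP(T))=\aleph_1$ by Proposition \ref{aronszajn}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
The classes $\Omega_\alpha$ are non-decreasing because empty layers are allowed. We have $\Omega_1=\Omega_E$ since $\Omega_E\subseteq\Omega$, and $\Omega_{\omega_1}=\Omega$ by Lemma \ref{layers}. For countable $\alpha$, the required space is given by Corollary \ref{binary}. For $\alpha=\omega_1$, take the path space of a special Aronszajn tree: members of the earlier classes are countable unions of edge-end spaces, which this space is not.
\end{proof}

\end{document}
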